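\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{a4wide}

\newcommand{\RR}{\mathbb R}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Affine caps with a prescribed anchor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An affine cap is an affinely-spherical hypersurface which, together with an $n$-dimensional compact convex set $K$, bounds a convex body in $\RR^{n+1}$. Klartag proved existence and uniqueness when the center is required to lie in $K$. We allow an arbitrary center. For every $K$, the caps that do not surround their center form a one-parameter family, classified by a ratio of volumes. Further caps exist if and only if the convex solution of $\det \nabla^2 u = 1$ in $K$ with zero boundary values is Lipschitz. In particular the classification is complete for polytopes and for generic $K$. We also answer a question of Klartag: the affine hemisphere extends across a boundary point of $K$ exactly when $\partial K$ is real-analytic and positively curved near that point.
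\end{abstract}

\section{Introduction}

Let $n \geq 2$, and let $M \subseteq \RR^{n+1}$ be a smooth, connected hypersurface with a definite second fundamental form. One calls $M$ {\it affinely-spherical} if its affine normal lines have a common point, the {\it center}, or if they are parallel. In the second case the center is at infinity and $M$ is {\it parabolic}. Otherwise $M$ is {\it elliptic} or {\it hyperbolic}, according to whether the center is on the convex or on the concave side of the tangent hyperplanes. See Loftin \cite{Lof} and Nomizu and Sasaki \cite{NS} for background.

The complete examples are understood: the elliptic and parabolic ones are quadrics, and the hyperbolic ones correspond to convex cones. We study the examples whose boundary is a given convex hypersurface in a hyperplane.

\begin{definition}
Let $K \subseteq \RR^{n+1}$ be a compact, convex set spanning an affine hyperplane $H$. An ``affine cap with anchor $K$'' is an affinely-spherical hypersurface $M$, disjoint from $H$, such that $M \cup K$ is the boundary of an $(n+1)$-dimensional, compact, convex set $\tilde K$. The cap is ``large'' if its center is an interior point of $\tilde K$. Two caps are ``equivalent'' if they differ by an invertible affine map that fixes $H$ pointwise.
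\end{definition}

A cap whose center is in the relative interior of $K$ is an {\it affine hemisphere}. Klartag \cite[Theorem 1.2]{K} proved that every $K$ is the anchor of an affine hemisphere, that it is unique up to affine maps, and that its center is the Santal\'o point of $K$.

For a cap $M$ with a finite center $p$ we set
$$ \tau(M) = \pm \frac{\Vol_{n+1}(\mathrm{Conv}(K \cup \{p\}))}{\Vol_{n+1}(\tilde K)}, $$
with the plus sign when $p$ and $M$ are on the same side of $H$. For a parabolic cap we set $\tau(M) = \infty$. Equivalent caps have the same $\tau$. Klartag's theorem is the case $\tau = 0$ of the following.

\begin{theorem} \label{thm1}
Let $K \subseteq \RR^{n+1}$ be an $n$-dimensional, compact, convex set. For every
$$ \tau \in (-\infty, 0] \cup (1, \infty] $$
there is an affine cap $M$ with anchor $K$ and $\tau(M) = \tau$, and it is unique up to equivalence. It is elliptic for $\tau \leq 0$, hyperbolic for $1 < \tau < \infty$ and parabolic for $\tau = \infty$. Every other affine cap with anchor $K$ is large and has $0 < \tau(M) < 1$.
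\end{theorem}

Uniqueness does not extend to small positive $\tau$. Indeed, as a cap of a round sphere grows from a hemisphere to the entire sphere, $\tau$ is positive and tends to zero at both ends. Existence does not extend either, and the next theorem identifies the obstruction. View $K$ as a subset of $\RR^n$, and let $u_K \in C(K)$ be the convex solution of
$$ \det \nabla^2 u_K = 1 \ \text{ in the interior of } K, \qquad u_K = 0 \ \text{ on } \partial K. $$

\begin{theorem} \label{thm2}
For $K$ as in Theorem \ref{thm1}, the following are equivalent:
\begin{enumerate}
\item[(i)] There is a large affine cap with anchor $K$.
\item[(ii)] For every sufficiently small $\tau > 0$ there is an affine cap $M$ with anchor $K$ and $\tau(M) = \tau$.
\item[(iii)] $H$ is not a limit of tangent hyperplanes of the affine hemisphere with anchor $K$.
\item[(iv)] The function $u_K$ is Lipschitz in $K$.
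\end{enumerate}
\end{theorem}

Condition (iv) can be tested on the shape of $K$. For $\theta \in S^{n-1}$, let $d_\theta(x)$ be the distance from $x \in K$ to the supporting hyperplane of $K$ in $\RR^n$ with outer normal $\theta$. Set
$$ v_\theta(h) = \Vol_n \{ x \in K \, ; \, d_\theta(x) \leq h \}, \qquad s(\theta) = \sup_{x \in \mathrm{int} K} \frac{|u_K(x)|}{d_\theta(x)}. $$
The distance to $\partial K$ is $\min_\theta d_\theta$, so by convexity (iv) holds if and only if $\sup_\theta s(\theta) < \infty$.

\begin{theorem} \label{thm3}
There are $c_n, C_n > 0$, depending only on $n$, such that for all $K$ and $\theta$,
$$ c_n \left( \int_K \frac{dx}{d_\theta(x)^{n/2}} \right)^{2/n} \leq s(\theta) \leq C_n \int_0^\infty \frac{v_\theta(h)^{2/n}}{h^2} \, dh. $$
\end{theorem}

\begin{corollary} \label{cor}
\begin{enumerate}
\item[(a)] For $n = 2$, the set $K$ is the anchor of a large cap if and only if $\sup_\theta \int_K d_\theta^{-1} < \infty$.
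\item[(b)] If $K$ is a polytope, or is generic in the sense of Baire category, then it is the anchor of no large cap. For such $K$, the map $\tau$ is a bijection from the equivalence classes of all affine caps with anchor $K$ onto $(-\infty,0] \cup (1,\infty]$.
\item[(c)] The unit ball of $\ell_p^n$ is the anchor of a large cap if and only if $1 < p < \infty$ and $(n-2)p < 2(n-1)$.
\end{enumerate}
\end{corollary}

The third question in \cite[Section 1]{K} asks whether an affine hemisphere is contained in a strictly larger affinely-spherical hypersurface. It is observed there that this is so for ellipsoids, and that no extension passes through a vertex of a polytope. Here is the general answer.

\begin{theorem} \label{thm4}
Let $M$ be an affine hemisphere with anchor $K$ and let $x_0 \in \partial K$. Some affinely-spherical hypersurface contains $M \cup \{x_0\}$ if and only if $\partial K$ is real-analytic with positive Gauss curvature near $x_0$. The hemisphere has a proper affinely-spherical extension if and only if $\partial K$ has at least one such point.
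\end{theorem}

Let us comment on earlier work. Parabolic and hyperbolic caps are within reach of the classical theory of the Dirichlet problem, see Cheng and Yau \cite{CY}. The main new case of Theorem \ref{thm1} is $\tau < 0$. Such a cap, viewed from its center, is the radial graph of $1/w$, where $\det \nabla^2 w = \lambda w^{-(n+2)}$ in $K$ and $w = 1$ on $\partial K$. This problem has no comparison principle. In the unit ball it is solved by $w^2 = \sigma^2 + (1-\sigma^2)|x|^2$ with $\lambda = \sigma^2(1-\sigma^2)^n$ for each $0 < \sigma < 1$, so $\lambda$ does not determine $w$.

We use the coordinates of \cite{K}, the ``above tangent'' Borell--Brascamp--Lieb inequality proved there, and a variant of its variational method, which goes back to Berman and Berndtsson \cite{BB} and to Cordero-Erausquin and Klartag \cite{CK}. Huynh and Santambrogio \cite{HS} gave a transportation approach to the results of \cite{K}, and Fox \cite{Fox} found a hyperbolic counterpart for divisible cones. Functionals that are non-linear in the Legendre transform, as ours is, are used by Collins and Firester \cite{CF} for free boundary problems. A uniqueness proof of a similar kind, for $\det \nabla^2 u = (-u)^p$, is due to Zhou \cite{Z}. Theorem \ref{thm3} is related to the boundary estimates under power-type convexity assumptions in \cite{CJ, JLT}. The failure of the Lipschitz property at a flat piece of the boundary is known, see Gehring \cite{G} and also Nie \cite{Nie}. Theorem \ref{thm4} rests on an observation of Berndtsson \cite[Remark 5.12]{K} and on Savin's boundary estimate \cite{S}.

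Two questions are not settled here:
\begin{enumerate}
\item When large caps exist, which values of $\tau \in (0,1)$ occur, and how many times?
\item For $n \geq 3$ the two bounds in Theorem \ref{thm3} have the same critical rate $v_\theta(h) \approx h^{n/2}$, but they treat logarithmic corrections differently. Is there an explicit criterion as in Corollary \ref{cor}(a)?
\end{enumerate}

Smooth means $C^\infty$, and hypersurfaces are embedded. We write $|A|$ for the volume of $A \subseteq \RR^n$, $\vphi^*$ for the Legendre transform and $\partial \vphi$ for the subdifferential. The letters $c, C$ stand for positive constants that may change from line to line. Standard facts on convex functions and on the Monge--Amp\`ere equation may be found in \cite{R} and \cite{F}.

\section{The affine cap equations}

In this section we reduce the equation of a cap to one of three normal forms. Choose coordinates $(x,t) \in \RR^n \times \RR$ in which $H = \{t = 0\}$ and the Santal\'o point of $K$ is the origin. Then the interior $L \subseteq \RR^n$ of the polar body $K^\circ$ has its barycenter at the origin. Write $\|x\|_K = \sup_{y \in L} \langle x, y \rangle$. Integration in polar coordinates gives
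\begin{equation} \label{elem}
\int_{\RR^n} \frac{dx}{(\|x\|_K + \beta)^{n+1}} = \frac{|K|}{\beta} \quad (\beta > 0), \qquad \int_L \frac{dy}{|y - y_0|^n} = \infty \quad (y_0 \in \overline L).
\end{equation}

Call $\vphi: \RR^n \to (0,\infty)$ {\it admissible} if it is smooth, $\nabla^2 \vphi > 0$ and $\nabla \vphi(\RR^n) = L$. We then write $\psi = \vphi^*$, and similarly with subscripts. The function $\psi$ is smooth in $L$, infinite outside $\overline L$, and has no subgradient at any point of $\partial L$. The map $\nabla \psi$ is inverse to $\nabla \vphi$, the minimum of $\psi$ is attained in $L$, and $\psi(0) < 0$. Moreover,
\begin{equation} \label{growth}
c(1 + |x|) \leq \vphi(x) \leq C(1 + |x|).
\end{equation}
By \cite[Lemmas 5.4, 5.5 and 5.7]{K}, after a reflection in $H$, the formula
$$ M_\vphi = \left\{ (x,1)/\vphi(x) \, ; \, x \in \RR^n \right\} $$
is a bijection between admissible functions and smooth, connected, locally strongly-convex hypersurfaces in $\{t > 0\}$ whose union with $K$ bounds a convex body. This body is
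\begin{equation} \label{body}
\tilde K = \{ (x,t) \, ; \, t \geq 0, \ \langle x, y \rangle - t \psi(y) \leq 1 \ \text{for all} \ y \in L \},
\end{equation}
and its volume is $V(\psi)/(n+1)$, where
$$ V(\psi) = \int_{\RR^n} (\psi^*)^{-(n+1)}. $$
The equivalence $(x,t) \mapsto (x + tv, \lambda t)$, with $\lambda > 0$, replaces $\psi$ by $(\psi + \langle v, \cdot \rangle)/\lambda$. It thus acts on $\vphi$ by a translation and a dilation.

\begin{lemma} \label{lem_curv}
Let $\vphi$ be admissible and set $F(x,t) = t^2 \vphi(x/t)^2/2$ for $t > 0$. Let $P = (x,1)/\vphi(x)$ and $y = \nabla \vphi(x)$. Then $\nu = (y, -\psi(y))$ is the outer normal to $M_\vphi$ at $P$ with $\langle \nu, P \rangle = 1$, and the Gauss curvature $\kappa$ at $P$ satisfies
$$ \kappa |\nu|^{n+2} = \det \nabla^2 F(P) = \vphi(x)^{n+2} \det \nabla^2 \vphi(x). $$
\end{lemma}

\begin{proof}
The function $F$ is $2$-homogeneous, $M_\vphi = \{F = 1/2\}$ and $\nabla F(P) = \nu$. Hence $\langle \nu, P \rangle = 1$ and $\nabla^2 F(P) P = \nu$. Thus, for the bilinear form $\nabla^2 F(P)$, the vector $P$ has length one and is orthogonal to $\nu^\perp$. On $\nu^\perp$ this form is $|\nu|$ times the second fundamental form. An orthonormal basis of $\nu^\perp$ together with $P$ has determinant $\pm 1/|\nu|$, so $|\nu|^{-2} \det \nabla^2 F(P) = |\nu|^n \kappa$. For the second equality, the matrix of $\nabla^2 F(P) = \nabla^2 F(x,1)$ in the unimodular basis $e_1, \ldots, e_n, (x,1)$ is
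$$ \begin{pmatrix} \vphi \nabla^2 \vphi + y y^T & \vphi y \\ \vphi y^T & \vphi^2 \end{pmatrix}, $$
whose determinant is $\vphi^{n+2} \det \nabla^2 \vphi$.
\end{proof}

Let $N$ be the unit normal of a smooth, connected, locally strongly-convex hypersurface. By Tzitz\'eica's criterion \cite[Proposition 4.5]{K}, the hypersurface is affinely-spherical with center $p$ if and only if $\langle P - p, N \rangle^{n+2}/\kappa$ is a non-zero constant. Its affine normals are parallel to a vector $e$ if and only if $\langle e, N \rangle^{n+2}/\kappa$ is a non-zero constant, i.e., if and only if it is locally a graph in the direction $e$ with constant Hessian determinant \cite[Lemma 4.2]{K}. Therefore $M_\vphi$ is an affine cap if and only if
\begin{equation} \label{cap}
\vphi(x)^{n+2} \det \nabla^2 \vphi(x) = C \, | a - \langle z, y \rangle + \zeta \psi(y) |^{n+2} \qquad (x \in \RR^n, \ y = \nabla \vphi(x)).
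\end{equation}
Here either $a = 1$ and $(z,\zeta)$ is the center, or $a = 0$ and $(z,\zeta)$ is the direction of the affine normals. In the first case $\tau = \zeta |K| / V(\psi)$.

For a positive convex function $\vphi$ on $\RR^n$, let $\mu_\vphi$ be the push-forward of $\vphi^{-(n+2)} dx$ under $\nabla \vphi$. For admissible $\vphi$ this measure is finite by (\ref{growth}), and (\ref{cap}) says that its density in $L$ is the reciprocal of the right-hand side.

\begin{proposition} \label{prop_normal}
Every affine cap with anchor $K$ is equivalent to some $M_\vphi$ with $V(\psi) = |K|$, for which one of the following holds, with $y = \nabla \vphi(x)$:
\begin{enumerate}
\item[(A)] $\vphi^{n+2} \det \nabla^2 \vphi = C$. The cap is an affine hemisphere and $\tau = 0$.
\item[(B)] $\vphi^{n+2} \det \nabla^2 \vphi = C (b - \psi(y))^{n+2}$, where $b > -1$ and $\psi < b$ in $L$. Here $\tau = -1/b$, read as $\infty$ for $b = 0$. The cap is elliptic for $b > 0$, parabolic for $b = 0$ and hyperbolic for $b < 0$.
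\item[(C)] $\vphi^{n+2} \det \nabla^2 \vphi = C (b + \psi(y))^{n+2}$, where $b + \psi > 0$ in $L$. The cap is large and $\tau = 1/b \in (0,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
After a reflection and a vertical stretch, the cap is $M_\vphi$ with $V(\psi) = |K|$. Suppose that $\zeta = 0$ in (\ref{cap}). Since $\mu_\vphi$ is finite, (\ref{elem}) shows that $a - \langle z, y \rangle$ has no zero in $\overline L$. Hence $a = 1$ and $z$ is interior to $K$. The cap is an affine hemisphere, so $z = 0$ by \cite[Theorem 1.2]{K}. This is case (A).

If $\zeta \neq 0$, we apply a shear to make $z = 0$. By (\ref{cap}), the function $\psi + a/\zeta$ does not vanish in $L$. If it is negative, set $b = -a/\zeta$. Then $\vphi \geq \| \cdot \|_K - b$, with strict inequality at the origin. If $b < 0$, it follows from (\ref{elem}) that $|K| = V(\psi) < |K|/|b|$. Thus $b > -1$. For $b \neq 0$ the center $p = (0,-1/b)$ satisfies $\langle \nu, p \rangle = \psi(y)/b$, which is less than one if $b > 0$ and greater than one if $b < 0$. This is case (B).

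If $\psi + a/\zeta$ is positive, then $b = a/\zeta > -\psi(0) > 0$. The center $(0,1/b)$ lies in $\tilde K$ by (\ref{body}). It lies neither in $H$ nor in any tangent hyperplane of $M_\vphi$, so it is an interior point. The cone over $K$ with this apex is a proper subset of $\tilde K$, hence $0 < \tau < 1$. This is case (C).
\end{proof}

\section{A variational problem}

In this section we prove Theorem \ref{thm1}. We use three results of Klartag, namely Lemma 2.2, Proposition 3.7 (together with Proposition 3.3) and Theorem 3.2 of \cite{K}, in the case $p = 1$, $q = 2$.

\begin{proposition}[Klartag] \label{prop_K}
\begin{enumerate}
\item[(i)] Let $\psi, \psi_k: \RR^n \to \RR \cup \{+\infty\}$ be negative at the origin. Assume that $\psi$ is convex, finite in $L$ and infinite outside $\overline L$, and that $\psi_k \to \psi$ pointwise in $L$. Then $V(\psi) \geq \limsup_k V(\psi_k)$.
\item[(ii)] Let $\vphi_0, \vphi_1$ be admissible, with $\psi_0, \psi_1$ bounded in $L$ and $V(\psi_0) = V(\psi_1)$. Then $\int (\psi_1 - \psi_0) \, d\mu_{\vphi_0} \geq 0$.
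\item[(iii)] Let $f > 0$ be integrable in $L$ with $\int_L y f(y) dy = 0$. Then there is a convex $\vphi: \RR^n \to (0,\infty)$ such that $\mu_\vphi$ is a finite multiple of $f 1_L \, dy$. It is unique up to replacing $\vphi(x)$ by $\lambda \vphi(x_0 + x/\lambda)$, where $\lambda > 0$ and $x_0 \in \RR^n$.
\end{enumerate}
\end{proposition}

Our densities may blow up at $\partial L$, so we record the form of Caffarelli's regularity theory that we need.

\begin{lemma} \label{lem_reg}
Let $\vphi: \RR^n \to (0,\infty)$ be convex, let $\psi = \vphi^*$, and suppose that $\mu_\vphi = f 1_L \, dy$ with $f$ positive and locally Lipschitz in $L$. Assume that for each compact $Q \subseteq \RR^n$, the function $f$ lies between two positive constants in $L \cap \partial \vphi(Q)$. Then $\vphi \in C^2$, the map $\nabla \vphi$ is a diffeomorphism onto $L$, and
\begin{equation} \label{MA}
\vphi^{n+2} \det \nabla^2 \vphi = 1/f(\nabla \vphi).
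\end{equation}
If $f(y)$ is a smooth function of $(y, \psi(y))$, then $\vphi$ is admissible.
\end{lemma}

\begin{proof}
Since $\nabla \vphi \in L$ almost everywhere and $L$ is convex, $\partial \vphi(\RR^n)$ is a subset of $\overline L$. It is dense in $\overline L$, so $\psi$ is finite in $L$ and every point of $L$ is a subgradient of $\vphi$. The vectors that are subgradients at two distinct points form a null set. Hence $\int_{L \cap \partial \vphi(E)} f = \int_E \vphi^{-(n+2)}$ for Borel sets $E$. The Monge--Amp\`ere measure of $\vphi$ thus has a density that is locally between two positive constants.

By the localization theorem \cite{C1}, the set where $\vphi$ agrees with a supporting affine function is either a point or has no extreme point. In the second case it contains a line, which would force $\partial \vphi(\RR^n)$ into a hyperplane. Therefore $\vphi$ is strictly convex, and locally $C^{1,\alpha}$ by \cite{C3}. The continuous injection $\nabla \vphi$ has an open image, which must be $L$. Now (\ref{MA}) holds in the sense of Alexandrov with a locally H\"older right-hand side, so $\vphi$ is locally $C^{2,\alpha}$ by \cite{C2}. The last assertion follows from Schauder estimates, because $\psi(\nabla \vphi) = \langle x, \nabla \vphi \rangle - \vphi$.
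\end{proof}

By Klartag's theorem, with uniqueness in the form \cite[Theorem 3.10]{K}, case (A) occurs exactly once up to equivalence. The map $b \mapsto -1/b$ takes $(-1,\infty)$ onto $(-\infty,0) \cup (1,\infty]$. It thus remains to show that for each $b > -1$ there is exactly one admissible solution of (B) with $V(\psi) = |K|$.

\begin{proof}[Proof of the existence part of Theorem \ref{thm1}]
Fix $b > -1$. Let $\mathcal F$ be the class of bounded Borel functions $\psi: \overline L \to (-\infty, b]$ with $\psi(0) < 0$, extended by $+\infty$ outside $\overline L$. We minimize
$$ J(\psi) = \int_L \frac{dy}{(b - \psi(y))^{n+1}} \qquad \text{over all } \psi \in \mathcal F \text{ with } V(\psi) \geq |K|. $$
By (\ref{elem}), the constant $-1$ is a competitor with finite $J$. Replacing $\psi$ by $\psi^{**}$ preserves $V$ and does not increase $J$. For convex $\psi \in \mathcal F$, subtracting a growing constant decreases $J$ and makes $V$ decrease continuously to zero. We may therefore take a minimizing sequence of lower semi-continuous convex functions $\psi_k$ with $V(\psi_k) = |K|$.

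Let $\alpha_k = -\psi_k(0)$. This is the minimum of $\psi_k^*$, attained at some point $x_k$, and
\begin{equation} \label{two_sided}
\max \{ \alpha_k, \|x\|_K - b \} \leq \psi_k^*(x) \leq \alpha_k + \|x - x_k\|_K.
\end{equation}
Since $V(\psi_k) = |K|$, the right inequality and (\ref{elem}) give $\alpha_k \geq 1$, while the left one shows that $\alpha_k$ is bounded. The convex functions $\psi_k \leq b$ are bounded below at an interior point of $L$, hence they are uniformly bounded. A subsequence converges in $L$ to a convex function, whose lower semi-continuous extension $\psi$ belongs to $\mathcal F$. By Fatou's lemma and Proposition \ref{prop_K}(i), it is a minimizer. Moreover $V(\psi) = |K|$, as otherwise we could subtract a constant.

Set $\vphi = \psi^*$, which satisfies (\ref{growth}). We claim that
\begin{equation} \label{strict}
\psi(y_0) < b \qquad \text{whenever } y_0 \in \partial \vphi(x_0) \text{ for some } x_0 \in \RR^n.
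\end{equation}
Indeed, $x_0$ is a subgradient of $\psi$ at $y_0$. If $\psi(y_0) = b$ then $b - \psi(y) \leq |x_0| |y - y_0|$, and $J(\psi) = \infty$ by (\ref{elem}). This proves (\ref{strict}). In particular $\psi < b$ in $L$, and also $\mu_\vphi$-almost everywhere.

Let $g \in C(\overline L)$, and put $\xi = (b - \psi) g$ and $\psi_\eps = \psi + \eps \xi$. Since $b - \psi_\eps = (b - \psi)(1 - \eps g)$, we have $\psi_\eps \in \mathcal F$ for small $|\eps|$, and
\begin{equation} \label{dJ}
\left. \frac{d}{d\eps} J(\psi_\eps) \right|_{\eps = 0} = (n+1) \int_L \frac{g}{(b - \psi)^{n+1}}.
\end{equation}
Suppose that $\vphi$ is differentiable at $x$, and let $y = \nabla \vphi(x)$. If $y_\eps$ attains the supremum defining $\psi_\eps^*(x)$ up to an error of $\eps^2$, then
$$ -\eps \xi(y) \leq \psi_\eps^*(x) - \vphi(x) \leq -\eps \xi(y_\eps) + \eps^2. $$
As $\eps \to 0$ we have $\langle x, y_\eps \rangle - \psi(y_\eps) \to \vphi(x)$. By lower semi-continuity, every limit point of $y_\eps$ is a subgradient of $\vphi$ at $x$. Hence $y_\eps \to y$, and then $\psi(y_\eps) \to \psi(y)$ and $\xi(y_\eps) \to \xi(y)$. The derivative of $\psi_\eps^*(x)$ at $\eps = 0$ is thus $-\xi(\nabla \vphi(x))$. Since $|\psi_\eps^* - \vphi| \leq C |\eps|$, dominated convergence yields
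\begin{equation} \label{dV}
\left. \frac{d}{d\eps} V(\psi_\eps) \right|_{\eps = 0} = (n+1) \int_{\overline L} (b - \psi) g \, d\mu_\vphi.
\end{equation}

The right-hand sides of (\ref{dJ}) and (\ref{dV}) are linear functionals of $g$, both positive at $g = 1$. By minimality, no $g$ makes the first negative and the second positive. Hence they are proportional. In view of (\ref{strict}) we may divide by $b - \psi$, and obtain
$$ \mu_\vphi = \lambda (b - \psi)^{-(n+2)} 1_L \, dy \qquad \text{for some } \lambda > 0. $$
For compact $Q \subseteq \RR^n$, the set $\{ (x,y) \, ; \, x \in Q, \, y \in \partial \vphi(x) \}$ is compact. On this set $b - \psi(y) = b + \vphi(x) - \langle x, y \rangle$ is continuous, and it is positive by (\ref{strict}). Lemma \ref{lem_reg} therefore applies, and $\vphi$ is an admissible solution of (B).
\end{proof}

\begin{proof}[Proof of the uniqueness part of Theorem \ref{thm1}]
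Let $\vphi_0, \vphi_1$ solve (B) with the same $b$ and with $V(\psi_0) = V(\psi_1)$. The constants $C$ may differ. Both $\psi_i$ are bounded in $L$, and $\mu_{\vphi_i}$ is a positive multiple of $(b - \psi_i)^{-(n+2)} 1_L \, dy$. Proposition \ref{prop_K}(ii), applied in both orders, gives
$$ \int_L \frac{\psi_1 - \psi_0}{(b - \psi_0)^{n+2}} \geq 0 \geq \int_L \frac{\psi_1 - \psi_0}{(b - \psi_1)^{n+2}}. $$
However, $s \mapsto (b - s)^{-(n+2)}$ is strictly increasing for $s < b$, so the first integrand is strictly smaller than the second wherever $\psi_0 \neq \psi_1$. Hence $\psi_0 = \psi_1$ in $L$, and $\vphi_0 = \vphi_1$.
\end{proof}

\section{Large caps}

In this section we prove Theorem \ref{thm2}. From now on $\vphi_0$ denotes an admissible solution of (A). The tangent hyperplanes of the hemisphere are $\{ \langle x, y \rangle - t \psi_0(y) = 1 \}$ for $y \in L$. Condition (iii) of Theorem \ref{thm2} thus says that $\psi_0$ is bounded in $L$. By (A) and (\ref{growth}),
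\begin{equation} \label{sub}
\det \nabla^2 \psi_0 \geq c |\nabla \psi_0|^{n+2} \qquad \text{in } L.
\end{equation}
The following lemma bounds all solutions of such an inequality. Its proof uses a barrier with infinite slope at the boundary, in the spirit of Urbas \cite{U}. The function $\psi_1$ in the lemma is allowed to be unbounded.

\begin{lemma} \label{lem_comp}
Let $\vphi_1$ be admissible. Suppose that
$$ \det \nabla^2 \psi_1 \leq g(\psi_1)^2 (1 + |\nabla \psi_1|)^{n+2} \qquad \text{in } L, $$
where $g: [\min \psi_1, \infty) \to (0,\infty)$ is smooth, non-increasing and integrable over the interval $\psi_1(L)$. Then for each $\gamma > 0$ there are $C > 0$ and a compact $Q \subseteq L$ such that every convex $\psi \in C^2(L)$ with $\det \nabla^2 \psi \geq \gamma |\nabla \psi|^{n+2}$ satisfies
$$ \sup_L \psi \leq C + \max_Q \psi. $$
\end{lemma}

\begin{proof}
Let $Q$ be the convex hull of the origin and the compact set $\{ \nabla \vphi_1(x) \, ; \, |x| \leq 1 \}$. Fix $A > 0$ with $\gamma A^2 > 4^n$. For $\eta > 0$ and $1/2 \leq r < 1$ define
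$$ G(s) = \int_{\min \psi_1}^s (A g + \eta), \qquad w(y) = \psi(ry) - G(\psi_1(y)) \quad (y \in \overline L), $$
with $w = -\infty$ where $\psi_1 = +\infty$. The function $w$ is upper semi-continuous, so it attains its maximum at a point $y_*$, and $\psi_1(y_*) < \infty$.

Suppose that $y_* \in \partial L$. Since $\psi_1$ has no subgradient there, its derivative at $y_*$ in the direction $-y_*$ is $-\infty$, by \cite[Theorem 23.3]{R}. But $G' \geq \eta$ and $y \mapsto \psi(ry)$ is Lipschitz in $\overline L$, so $w$ increases in this direction. This is impossible, hence $y_* \in L$.

As $G$ is concave, at the interior maximum we have
$$ r \nabla \psi(ry_*) = G' \nabla \psi_1(y_*), \qquad 0 \leq r^2 \nabla^2 \psi(ry_*) \leq G' \nabla^2 \psi_1(y_*), $$
where $G'$ is evaluated at $\psi_1(y_*)$. Take determinants and use $G' \geq Ag$. With $R = |\nabla \psi_1(y_*)|$ we get $\gamma r^{n-2} A^2 R^{n+2} \leq (1 + R)^{n+2}$. Since $\gamma r^{n-2} A^2 > 2^{n+2}$, it follows that $R < 1$ and $r y_* \in Q$. Therefore $\psi(ry) \leq G(\psi_1(y)) + \max_Q \psi$ for all $y \in L$. Letting $\eta \to 0$ and $r \to 1$ proves the lemma with $C = A \int_{\psi_1(L)} g$.
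\end{proof}

Let $\mathcal D$ be the class of locally Lipschitz functions $f: L \to [1/2, 2]$ with $\int_L y f(y) dy = 0$. For $f \in \mathcal D$, the function given by Proposition \ref{prop_K}(iii) is $C^2$ with gradient a diffeomorphism onto $L$, by Lemma \ref{lem_reg}. We normalize it by $\nabla \vphi(0) = 0$ and $V(\vphi^*) = |K|$. This determines it uniquely. We denote it by $\vphi_f$, and set $\psi_f = \vphi_f^*$.

\begin{lemma} \label{lem_apriori}
If $\psi_0$ is bounded in $L$, then there is $B > 0$ such that $|\psi_f| \leq B$ in $L$ for all $f \in \mathcal D$. Moreover, $\vphi_f$ satisfies (\ref{growth}) with constants independent of $f$.
\end{lemma}

\begin{proof}
We drop the subscript $f$. All constants below depend only on $K$. Let $\alpha = \vphi(0) = -\psi(0) = -\min \psi$. As in (\ref{two_sided}) we have $\vphi \leq \alpha + \| \cdot \|_K$, hence $\alpha \geq 1$. Since $\vphi$ grows linearly, integration by parts gives
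$$ \int_L \psi \, d\mu_\vphi = \int_{\RR^n} \frac{\langle x, \nabla \vphi \rangle - \vphi}{\vphi^{n+2}} = \left( \frac{n}{n+1} - 1 \right) V(\psi) < 0. $$
Thus $\int_L \psi f < 0$, and the non-negative convex function $\psi + \alpha$ has integral at most $4 \alpha |L|$ over $L$. By Jensen's inequality on small balls,
\begin{equation} \label{local}
\psi + \alpha \leq C_Q \, \alpha \qquad \text{on each compact } Q \subseteq L.
\end{equation}
As $\psi + \alpha$ vanishes at the origin, convexity gives $\psi(y) \leq -\alpha/2$ for $|y| \leq c$. Consequently $\vphi(x) \geq \alpha/2 + c|x|$ and $|K| = V(\psi) \leq C/\alpha$. So $1 \leq \alpha \leq C$, and (\ref{growth}) holds uniformly.

Write $\mu_\vphi = \lambda f 1_L \, dy$. Comparing total masses gives $\lambda \geq c$, and by (\ref{MA}),
$$ \det \nabla^2 \psi = \lambda f \, \vphi(\nabla \psi)^{n+2} \geq c |\nabla \psi|^{n+2}. $$
By (A) and (\ref{growth}), Lemma \ref{lem_comp} applies with $\vphi_1 = \vphi_0$ and a constant $g$. Together with (\ref{local}) it bounds $\psi$ from above, while $\psi \geq -\alpha \geq -C$.
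\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Proposition \ref{prop_normal} shows that (ii) implies (i).

\medskip {\it (i) implies (iii).} A large cap has $0 < \tau < 1$, so there is an admissible solution $\vphi_1$ of (C). The minimum of $b + \psi_1$ is attained in $L$, hence it is positive. By (\ref{growth}), the hypothesis of Lemma \ref{lem_comp} holds with $g(s) = C (b + s)^{-(n+2)/2}$, which is integrable at infinity. By (\ref{sub}), the function $\psi_0$ is bounded.

\medskip {\it (iii) implies (ii).} Let $B$ be as in Lemma \ref{lem_apriori}, and let $\mathcal C$ be the set of convex functions $\chi: L \to [-B,B]$. It is convex, and compact under locally uniform convergence. Fix $\delta > 0$ so small that $1 - \langle z, y \rangle + s$ is positive and $(1 - \langle z, y \rangle + s)^{-(n+2)} \in [1/2,2]$ whenever $y \in L$ and $|z|, |s| \leq \delta$. For $0 \leq \tau \leq \delta/B$ and $\chi \in \mathcal C$, the function
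$$ z \mapsto \int_L (1 - \langle z, y \rangle + \tau \chi(y))^{-(n+1)} dy \qquad (|z| \leq \delta) $$
is strictly convex. For $\tau = 0$ its minimum is at $z = 0$, because $L$ has its barycenter at the origin. As $\tau \to 0$ it converges uniformly in $z$ and $\chi$. Hence for small $\tau > 0$ and all $\chi \in \mathcal C$, the minimizer $z(\chi)$ satisfies $|z(\chi)| < \delta$. Fix such a $\tau$. The minimizer depends continuously on $\chi$, and the vanishing of the gradient there means that
$$ f_\chi(y) = (1 - \langle z(\chi), y \rangle + \tau \chi(y))^{-(n+2)} $$
belongs to $\mathcal D$. By Lemma \ref{lem_apriori}, the formula $T \chi = \psi_{f_\chi}|_L$ defines a map $T: \mathcal C \to \mathcal C$.

We check that $T$ is continuous. Let $\chi_k \to \chi$, so that $f_k = f_{\chi_k} \to f_\chi$ pointwise and boundedly. The functions $\vphi_{f_k}$ are uniformly Lipschitz and satisfy (\ref{growth}) uniformly. Let $\vphi$ be the locally uniform limit of a subsequence. It has a minimum at the origin, and the gradients converge almost everywhere. By dominated convergence, $V(\vphi^*) = |K|$ and $\mu_\vphi$ is a multiple of $f_\chi 1_L \, dy$. So $\vphi = \vphi_{f_\chi}$, and the entire sequence converges. Finally $\vphi_{f_k} \geq \| \cdot \|_K - B$. Thus for $y$ in a compact subset of $L$, the supremum defining $\psi_{f_k}(y)$ may be restricted to a fixed ball. Hence $T \chi_k \to T \chi$.

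By the Schauder--Tychonoff theorem, $T$ has a fixed point $\chi$. The function $\vphi = \vphi_{f_\chi}$ is admissible by Lemma \ref{lem_reg}, and it solves (\ref{cap}) with $a = 1$, $z = z(\chi)$ and $\zeta = \tau$. Since $V(\psi) = |K|$, we have $\tau(M_\vphi) = \tau$.

\medskip {\it (iii) is equivalent to (iv).} Let $\vphi$ be any admissible function with $\psi < 0$ in $L$. By (\ref{body}) we have $\tilde K \subseteq K \times [0,\infty)$. No tangent hyperplane of $M_\vphi$ is vertical, so no point of $M_\vphi$ lies above $\partial K$. Hence $M_\vphi$ is the graph of $-u$ over the interior of $K$, where $u \in C(K)$ is convex and vanishes on $\partial K$. By Lemma \ref{lem_curv}, at the point $x/\vphi(x)$, with $y = \nabla \vphi(x)$,
\begin{equation} \label{graph}
\nabla u = \frac{y}{-\psi(y)}, \qquad \det \nabla^2 u = \kappa (1 + |\nabla u|^2)^{\frac{n+2}{2}} = \frac{\vphi(x)^{n+2} \det \nabla^2 \vphi(x)}{(-\psi(y))^{n+2}}.
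\end{equation}
Assume (iii), and take $\vphi = \vphi_0 + \beta$, with $\beta > 0$ so large that $\psi = \psi_0 - \beta \leq -1$ in $L$. By (\ref{graph}), $u$ is Lipschitz and $\det \nabla^2 u \geq c$. The comparison principle gives $C u \leq u_K \leq 0$, so the convex function $u_K$ is Lipschitz.

Conversely, assume (iv), and let $\vphi_1$ solve (B) with $b = 0$. By (\ref{graph}) the associated function $u$ is a multiple of $u_K$, hence $-\psi_1(y) \geq c|y|$. As $\psi_1(0) < 0$, the function $-\psi_1$ lies between two positive constants in $L$. Lemma \ref{lem_comp} now applies with a constant $g$, and $\psi_0$ is bounded by (\ref{sub}).
\end{proof}

\section{The slope at the boundary}

In this section we prove Theorem \ref{thm3} and Corollary \ref{cor}. We need a standard fact about sections. Let $D \subseteq \RR^n$ be bounded, open and convex. Let $G \in C(\overline D)$ be convex with $\det \nabla^2 G = 1$ in $D$ and $G = 0$ on $\partial D$, and let its minimum $-m$ be attained at $x_0$. Then, with constants depending only on $n$,
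\begin{equation} \label{section}
c \, m^{n/2} \leq |D| \leq C m^{n/2}, \qquad x_0 - c(D - x_0) \subseteq D.
\end{equation}
Indeed, by affine invariance and John's theorem we may assume that $D$ lies between concentric balls of radii $1$ and $n$. Comparison with paraboloids gives $1/2 \leq m \leq n^2/2$, and then Alexandrov's maximum principle bounds the distance from $x_0$ to $\partial D$ from below.

\begin{proof}[Proof of Theorem \ref{thm3}]
Abbreviate $u = u_K$, $d = d_\theta$ and $v = v_\theta$. The function $u$ is smooth in the interior of $K$, as we saw in (\ref{graph}). For $0 \leq s < s(\theta)$, the convex function $G_s = u + s d$ is non-negative on $\partial K$ and has a negative minimum $-m(s)$. It is attained at the point $x_s$ with $\nabla u(x_s) = s\theta$, which depends smoothly on $s$. Setting $r(s) = d(x_s) > 0$, we have
$$ m' = -r, \qquad r' = -\langle (\nabla^2 u(x_s))^{-1} \theta, \theta \rangle < 0. $$
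The function $G_s$ vanishes on the boundary of $D_s = \{ G_s < 0 \}$, so (\ref{section}) applies to it.

We begin with the upper bound. Since $d$ is affine and non-negative in $K$, the inclusion in (\ref{section}) gives $d \leq C r(s)$ in $D_s$. Hence $m \leq C v(Cr)^{2/n}$. Integrate the identity $1 = -(m/r)' + m|r'|/r^2$ over $[0,S]$, where $S < s(\theta)$:
$$ S \leq \frac{m(0)}{r(0)} + \int_0^S \frac{m |r'|}{r^2} \, ds \leq C \, \frac{v(C r(0))^{2/n}}{r(0)} + C \int_0^{r(0)} \frac{v(Cr)^{2/n}}{r^2} \, dr. $$
As $v$ is non-decreasing, the first term on the right is at most $C \int_{r(0)}^\infty v(Cr)^{2/n} r^{-2} dr$. The upper bound follows.

For the lower bound we may assume that $s(\theta) < \infty$, in which case $m(s) \to 0$ as $s \to s(\theta)$. The function $h(s) = m(s)/s$ then decreases from $\infty$ to $0$ on $(0, s(\theta))$, and $|h'| = (r + h)/s$. Let $A(h)$ be the $(n-1)$-dimensional volume of the slice $K \cap \{ d = h \}$. Let $E$ be the convex hull of $x_s$ and $K \cap \{ d \leq h(s) \}$. Since $u \leq 0$, we have $G_s \leq m$ on $E$. Thus $G_s \leq 0$ on $(x_s + E)/2$, and $|E| \leq 2^n |D_s| \leq C m^{n/2}$.

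The set $E$ contains two pyramids over the slice: one with apex $x_s$, and one with apex in $K \cap \{ d = 0 \}$. Their heights are $|r - h|$ and $h$. Since $r + h \leq |r - h| + 2h$, we get $A(h)(r + h) \leq 3n|E| \leq C m^{n/2}$. Equivalently,
$$ A(h) \, h^{-n/2} |h'| \leq C s^{n/2 - 1}. $$
Integrating in $s$, we conclude that $\int_K d^{-n/2} = \int_0^\infty A(h) h^{-n/2} dh \leq C s(\theta)^{n/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm2}, a large cap exists if and only if $\sup_\theta s(\theta) < \infty$. Part (a) follows from Theorem \ref{thm3}, since $\int_0^\infty v_\theta(h) h^{-2} dh = \int_K d_\theta^{-1}$.

If $\theta$ is normal to a facet of $K$, then $A(h) \geq c$ for small $h$, and $\int_K d_\theta^{-n/2} = \infty$. By Fatou's lemma, for each $j$ the convex bodies with $\sup_\theta \int_K d_\theta^{-n/2} \leq j$ form a closed set in the Hausdorff metric. This set contains no polytope, so it is nowhere dense. Together with Theorem \ref{thm1}, this proves (b).

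In (c), the cases $p = 1, \infty$ are covered by (b). Let $1 < p < \infty$. For $\theta = e_1$ and small $h$ we have $A(h) \geq c h^{(n-1)/p}$, so $s(e_1) = \infty$ unless $(n-2)p < 2(n-1)$. Conversely, $\ell_p^n$ has modulus of convexity of power type $q = \max\{p,2\}$. The set $K \cap \{ d_\theta \leq h \}$ thus has diameter at most $C h^{1/q}$, and $v_\theta(h) \leq \min \{ C h^{1 + (n-1)/q}, |K| \}$ for all $\theta$. If $(n-2)p < 2(n-1)$ then also $(n-2)q < 2(n-1)$, and the upper bound in Theorem \ref{thm3} is finite uniformly in $\theta$.
\end{proof}

\section{Extending the affine hemisphere}

In this section we prove Theorem \ref{thm4}. Let $M = M_{\vphi_0}$ and let $F$ be as in Lemma \ref{lem_curv}. Then $\sqrt{2F}$ is the Minkowski functional of $\tilde K$, and it is continuous in the closed half-space $\{ t \geq 0 \}$. After a vertical stretch, as in \cite[Remark 5.12]{K},
\begin{equation} \label{half}
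\det \nabla^2 F = 1 \ \text{ for } t > 0, \qquad F(x,0) = g(x) := \|x\|_K^2/2.
\end{equation}
For $p \in \RR^n$, let $\Omega_p \subseteq \{ t > 0 \}$ be the half-ball of a fixed radius $r$ centered at $(p,0)$. We use the following case of Savin's estimate \cite[Theorems 1.1 and 7.1]{S}. Suppose that $g$ is smooth on the flat face of $\Omega_p$. Let $\ell_p$ be the affine function that supports $F$ at $(p,0)$ and has the largest $t$-derivative. Suppose that for some $\rho > 0$,
\begin{equation} \label{sep}
\rho |P - (p,0)|^2 \leq F(P) - \ell_p(P) \leq \rho^{-1} |P - (p,0)|^2 \qquad (P \in \partial \Omega_p).
\end{equation}
Then there is a convex quadratic polynomial $q_p$ with $\det \nabla^2 q_p = 1$ such that
\begin{equation} \label{savin}
\| \nabla^2 q_p \| \leq C, \qquad |F(P) - q_p(P)| \leq C |P - (p,0)|^{5/2} \qquad (P \in \Omega_p).
\end{equation}
The constant depends only on $n, r, \rho$ and the $C^3$-norm of $g$ on the flat face.

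\begin{lemma} \label{lem_analytic}
Assume that $\partial K$ is real-analytic with positive Gauss curvature near $x_0$. Then $F$ extends analytically to a neighborhood of $(x_0,0)$ in $\RR^{n+1}$, with $\nabla^2 F > 0$.
\end{lemma}

\begin{proof}
There are $r, \gamma > 0$ such that $g$ is analytic with $\nabla^2 g \geq 4\gamma \, \mathrm{Id}$ in the ball of radius $3r$ about $x_0$. We verify (\ref{sep}) uniformly for $|p - x_0| \leq r$. Let $g_p$ be the first-order Taylor polynomial of $g$ at $p$, and consider
$$ w(x,t) = g_p(x) + \gamma |x - p|^2 + \gamma^{-n} t^2 - A t \qquad (A > 0). $$
On the flat face of $\Omega_p$ we have $F - w \geq \gamma |x - p|^2$. By the uniform continuity of $F$ on bounded sets, there is $t_0 > 0$, independent of $p$ and $A$, such that $w \leq F$ on the spherical face wherever $t \leq t_0$. For a large $A$, independent of $p$, this holds on all of $\partial \Omega_p$. Since $\det \nabla^2 w \geq 1$, the comparison principle gives $w \leq F$ in $\Omega_p$.

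Thus $\ell_p$ exists, and $\ell_p = g_p + \sigma_p t$ with $\sigma_p \geq -A$. Evaluating $\ell_p \leq F$ at $(p,r)$ gives $\sigma_p \leq C$. This proves the upper bound in (\ref{sep}), and the lower bound is clear on the flat face. If the lower bound failed to hold uniformly on the spherical face, then by compactness $F$ would be affine on a radius of some $\overline{\Omega_p}$. This is impossible, as $F$ is strictly convex both in $\{ t > 0 \}$ and on the flat face. Hence (\ref{savin}) holds uniformly in $p$.

Let $P = (p,t)$ with $t > 0$ small. The functions $Z \mapsto t^{-2} F(P + tZ)$ and $Z \mapsto t^{-2} q_p(P + tZ)$ have Hessian determinant one, and they differ by at most $C t^{1/2}$ for $|Z| \leq 1/2$. The second is uniformly convex. By the interior estimates for the Monge--Amp\`ere equation \cite{F}, the Hessian of the first is bounded in every $C^k$-norm in a fixed ball about $Z = 0$. Their difference therefore solves a linear, uniformly elliptic equation with uniformly smooth coefficients, and Schauder estimates give
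$$ \| \nabla^2 F(P) - \nabla^2 q_p \| + t \, \| \nabla^3 F(P) \| \leq C t^{1/2}. $$
It follows that $F$ is $C^{2,1/2}$ up to the boundary near $(x_0,0)$, and that (\ref{half}) is uniformly elliptic there. The equation, the boundary and the boundary values are analytic. Boundary Schauder estimates and Morrey's theorem on analyticity at the boundary \cite{M} now give the analytic extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Suppose that $\partial K$ is analytic and positively curved near $x_0$, and extend $F$ by Lemma \ref{lem_analytic}. Since $\nabla g(x_0) \neq 0$, in a suitable neighborhood $U$ of $(x_0,0)$ the level set $\Sigma = \{ F = 1/2 \}$ is a connected, analytic, locally strongly-convex hypersurface. Its part in $\{ t > 0 \}$ is the non-empty set $M \cap U$. The function $\langle P, N \rangle^{n+2}/\kappa$ is a non-zero constant on $M$, and by analyticity it equals the same constant on $\Sigma$. By Tzitz\'eica's criterion, $M \cup \Sigma$ is affinely-spherical.

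Conversely, let $\tilde M \supseteq M \cup \{x_0\}$ be affinely-spherical. Its center is that of $M$, namely the origin, so $\langle P, N \rangle^{n+2}/\kappa$ is a non-zero constant on $\tilde M$. In local graph coordinates this is an analytic elliptic equation, hence $\tilde M$ is analytic \cite{M}. The tangent hyperplane at $x_0$ misses the origin, so it is transversal to $H$. Near $x_0$, the section $\tilde M \cap H$ is therefore an analytic hypersurface in $H$ with a definite second fundamental form. Since $\tilde M$ is locally closed and $\partial K \subseteq \overline M$, this section contains a neighborhood of $x_0$ in $\partial K$. By invariance of domain the two coincide near $x_0$.

Finally, let $\tilde M \supsetneq M$ be affinely-spherical. The set $M$ is open in the connected manifold $\tilde M$, so it is not closed in $\tilde M$. Hence $\tilde M$ contains a point of $\overline M \setminus M = \partial K$, and the last assertion of the theorem follows.
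\end{proof}

\end{document}
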